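# A short proof that a string has fewer than 2z Lyndon runs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kärkkäinen, Kempa, Nakashima, Puglisi and Shur proved that a string with m Lyndon runs and z non-overlapping Lempel–Ziv phrases satisfies m < 2z. We give a one-page proof from the definitions. At most z runs contain the start of a phrase, and an explicit map sends the other runs injectively to the last z − 1 phrases. For the overlapping factorization, with z′ phrases, the same map is at most two-to-one. This improves the known bound m < 4z′ to m < 3z′. We also show that the constants 2 and 3 are both optimal.

## 1. Definitions, known results and new results

Strings are compared lexicographically, and a proper prefix of a string is smaller than the string. A *Lyndon word* is a nonempty string that is smaller than all its nonempty proper suffixes. Every nonempty string s has a unique factorization [1]

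$$s=F_1\cdots F_m,\qquad F_i=f_i^{e_i},\quad e_i\ge 1,$$

where $f_1>\dots>f_m$ are Lyndon words. The $F_i$ are the *Lyndon runs* of s.

The *non-overlapping LZ factorization* $s=p_1\cdots p_z$ is built from left to right. Each *phrase* $p_t$ is either the first occurrence of a letter or the longest prefix of the remaining text that occurs in $p_1\cdots p_{t-1}$. In the *overlapping* LZ factorization, the earlier occurrence only has to start before $p_t$. We write z′ for its number of phrases, so z′ ≤ z.

**Known results.** Kärkkäinen, Kempa, Nakashima, Puglisi and Shur [2] proved the following.

**Theorem 1.** *Every nonempty string satisfies m < 2z.*

Their proof is the only one I know of. It develops domains, tandem domains, groups and canonical subdomains, proves several disjointness lemmas for them, and ends with an inductive count. They also gave strings with $m=z+\Theta(\sqrt z)$, which leaves the best constant between 1 and 2. For the overlapping factorization, Urabe, Nakashima, Inenaga, Bannai and Takeda [4] proved m < 4z′. I know of no later improvement of these bounds.

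**What is new.** The main contribution is the proof of Theorem 1 in Section 2. It replaces the domain structures and the inductive count by a single injection, and it relies on no outside result.

Two ingredients are adapted from [2] and proved afresh here. Lemma 1 is a variant of their lemma on leftmost occurrences of products of runs. Lemma 2 isolates their reasons why domains and tandem domains force phrase boundaries.

Sections 3 and 4 prove two further results, which appear to be new. Neither is needed for Theorem 1.

**Theorem 2.** *Every nonempty string satisfies m < 3z′.*

**Theorem 3.** *There are binary strings with arbitrarily large z and $m\ge 2z-O(\sqrt z)$. There are binary strings with arbitrarily large z′ and $m\ge 3z'-O(\sqrt{z'})$.*

## 2. Proof of Theorem 1

We need one fact about each factorization.

**Lemma 1.** *Let j < k. If a prefix w of $F_k\cdots F_m$ has an occurrence in s that starts in $F_1\cdots F_j$, then w is a prefix of $f_j$.*

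*Proof.* Put $f=f_j$. If u < f and v < f, then uv < f. Indeed, this is clear if u is not a prefix of f. Otherwise $f=uf'$ with f′ nonempty, and $v<f\le f'$ because f is a Lyndon word. Since $f_k,\dots,f_m$ are all smaller than f, it follows that $F_k\cdots F_m<f$.

Let T be the suffix of s that starts at the given occurrence of w. It begins with a nonempty suffix of some $f_h$ with h ≤ j, so $T\ge f_h\ge f$. Thus f lies between two strings that begin with w, and so f begins with w. ∎

For a nonempty substring w of s, let **τ(w)** be the index of the phrase in which the leftmost occurrence of w ends.

**Lemma 2.** *Let t = τ(w).*

*(a) The leftmost occurrence of w covers the first position of $p_t$.*

*(b) If a substring W of s contains two non-overlapping copies of w, then τ(W) > t.*

*Proof.* No occurrence of w lies in $p_t$ entirely after its first position. Otherwise $|p_t|\ge2$, so $p_t$, and with it w, would occur in $p_1\cdots p_{t-1}$. This proves (a).

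If W occurred in $p_1\cdots p_t$, its first copy of w would have to end in $p_t$. Its second copy would then be an occurrence of the kind just excluded. This proves (b). ∎

*Proof of Theorem 1.* Call a run *hidden* if no phrase starts in it. At most z runs are not hidden, so it suffices to show that at most z − 1 runs are hidden.

A hidden run $F_i$ lies inside a single phrase, which starts before $F_i$. In particular, i ≥ 2. Let $U_i$ be the text from the start of $F_i$ to the end of that phrase, and put

$$W_i=F_{i-1}U_i .$$

Since $|W_i|\ge2$ and $|p_1|=1$, we have $\tau(W_i)\in\{2,\dots,z\}$. We show that these values are distinct. Let $F_i$ and $F_k$ be hidden, with i < k.

*Case 1: the leftmost occurrence of $W_k$ starts in $F_i\cdots F_m$.* By Lemma 2(a), phrase number $\tau(W_k)$ also starts in $F_i\cdots F_m$. It therefore comes after the phrase containing $F_i$, in which an occurrence of $W_i$ ends. Hence $\tau(W_k)>\tau(W_i)$.

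*Case 2: the leftmost occurrence of $W_k$ starts in $F_1\cdots F_{i-1}$.* Since $W_k$ is a prefix of $F_{k-1}\cdots F_m$, Lemma 1 shows that it is a prefix of $f_{i-1}$. It is also a prefix of $U_i$:

- If k = i + 1, the two hidden runs lie in the same phrase, so $W_k=F_iU_{i+1}=U_i$.
- If k > i + 1, then $W_k$ is a prefix of $f_i$, again by Lemma 1.

So $W_i=F_{i-1}U_i$ contains two non-overlapping copies of $W_k$. Lemma 2(b) gives $\tau(W_i)>\tau(W_k)$.

Thus at most z − 1 runs are hidden, and m ≤ 2z − 1. ∎

**Example.** The string in Figure 1 of [2] has the following runs and phrases:

$$abbabb\cdot ababbababbb\cdot ababb\cdot ab\cdot a
\;=\;a\,|\,b\,|\,b\,|\,abb\,|\,ab\,|\,abbab\,|\,abb\,|\,bababbaba .$$

The hidden runs are $F_3,F_4,F_5$. The words $W_3=F_2F_3F_4F_5$, $W_4=ababbaba$ and $W_5=aba$ have τ-values 8, 7 and 6.

## 3. The overlapping factorization

In this section, phrases, τ, hidden runs, $U_i$ and $W_i$ refer to the overlapping factorization. For each phrase $p_t$ of length at least 2, fix $d_t\ge1$ such that $s[q]=s[q-d_t]$ at every position q of $p_t$.

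Lemma 2(a) still holds, because an occurrence inside such a phrase can be moved $d_t$ positions to the left. The next lemma replaces Lemma 2(b). A string W has *period* d if $W[r]=W[r-d]$ whenever $d<r\le|W|$.

**Lemma 3.** *Suppose that a substring W of s begins with a nonempty string w and contains a second copy of w that does not overlap the first. If τ(W) = τ(w) = t, then $|p_t|\ge 2$, $d_t<|W|$, and W has period $d_t$.*

*Proof.* Consider the leftmost occurrence of W. It ends in $p_t$, and its prefix w cannot end before $p_t$. So $p_t$ contains the last letter of this prefix and all later letters of W, including the second copy of w. In particular, $|p_t|\ge2$. Put $d=d_t$.

Moving the second copy d positions to the left gives another occurrence of w. This occurrence cannot end before $p_t$, and $p_t$ starts inside W by Lemma 2(a). So the copy ends inside W both before and after the move, which gives d < |W|.

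Now let $d<r\le|W|$. If r > |w|, then $W[r]=W[r-d]$ because the r-th letter of W lies in $p_t$. If r ≤ |w|, the required equality is $w[r]=w[r-d]$, which holds because the second copy of w lies in $p_t$. ∎

*Proof of Theorem 2.* The proof of Theorem 1 used Lemma 2(b) only in the last sentence of Case 2. The rest of that proof shows:

(∗) If $F_i$ and $F_k$ are hidden, i < k and $\tau(W_i)=\tau(W_k)$, then $W_k$ is a prefix of both $f_{i-1}$ and $U_i$.

In this situation Lemma 3 applies with $W=W_i$ and $w=W_k$.

Suppose that three hidden runs, with indices i < k < l, have $\tau(W_i)=\tau(W_k)=\tau(W_l)=t$. Lemma 3 for the pair (k, l) gives $d_t<|W_k|$, and (∗) gives $|W_k|\le|f_{i-1}|$. Lemma 3 for the pair (i, k) shows that $W_i$ has period $d_t$.

So the prefix $f_{i-1}$ of $W_i$ has a period smaller than its length. It therefore has a nonempty proper suffix that is also a prefix, which is impossible for a Lyndon word.

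Each value in $\{2,\dots,z'\}$ is thus taken by at most two hidden runs. Hence $m\le z'+2(z'-1)=3z'-2$. ∎

## 4. Both constants are optimal

We now prove Theorem 3. We use one standard fact [3, Section 5.1]: if u < v are Lyndon words, then uv is a Lyndon word and u < uv < v.

**Building blocks.** Let a < b be letters and let n ≥ 2. For 1 ≤ i, k ≤ n, put

$$B=aab^{n+1},\qquad x_k=aab^k,\qquad v_i=ab\,(Bb)^i,\qquad y_i=v_iB\,v_{i-1}B\cdots v_1B,$$

$$g_{k,i}=x_kv_i,\qquad h_{k,i}=x_ky_i .$$

For i < n and every k,

$$v_ix_k\text{ is a prefix of }v_{i+1},\qquad y_i\text{ is a suffix of }y_{i+1}. \tag{1}$$

The words $g_{k,i}$ and $h_{k,i}$ begin with $aab^ka$. Each of their nonempty proper suffixes begins with b, ab or $aab^{n+1}$. Hence they are Lyndon words.

We have $v_i<y_i$, since $v_i$ is a proper prefix of $y_i$. We also have $y_i<v_{i+1}=v_iBb$, since in $y_i$ the prefix $v_iB$ is followed by a or by nothing. Therefore

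$$g_{k,1}<h_{k,1}<g_{k,2}<\dots<g_{k,n}<h_{k,n}.$$

For k < n we also have $h_{k,n}<g_{k+1,1}$, since these words begin with $x_ka$ and $x_kb$.

**The strings.** In the following products, i runs downwards:

$$R_k=h_{k,n}\,g_{k,n}\prod_{i=n-1}^{1}h_{k,i}\,g_{k,i},\qquad
R'_k=h_{k,n}\,g_{k,n}\prod_{i=n-1}^{1}(h_{k,i}\,g_{k,i+1})\,h_{k,i}\,g_{k,i}.$$

Let $s=R_n\cdots R_1$ and $s'=R'_n\cdots R'_1$. By the standard fact, $h_{k,i}g_{k,i+1}$ is a Lyndon word strictly between $h_{k,i}$ and $g_{k,i+1}$. Both strings are thus written as strictly decreasing products of Lyndon words, and

$$m(s)=2n^2,\qquad m(s')=3n^2-n .$$

**Counting phrases.** Suppose that a string is cut into N pieces, each of which is a single letter or has an earlier occurrence of the permitted kind. An LZ phrase that starts in a piece reaches at least the end of that piece. So there are at most N phrases.

Fix k and write $x=x_k$. For i < n, put

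$$Q_i=y_i\,x\,v_i\,x,\qquad D_i=y_i\,x\,v_{i+1}\,x .$$

Then

$$R_k\,x=x\mid y_n\mid x\mid v_n\mid x\mid Q_{n-1}\mid\cdots\mid Q_1,$$

$$R'_k\,x=x\mid y_n\mid x\mid v_n\mid x\mid D_{n-1}Q_{n-1}\mid\cdots\mid D_1Q_1 .$$

Deleting the final x from the last piece gives a cutting of each of $R_k$ and $R'_k$ into n + 4 pieces. Both s and s′ begin with the two pieces $x_n$ and $y_n$. Every other piece has an earlier occurrence:

- The pieces $x_k$, $y_n$ and $v_n$ occur in the initial $x_ny_n$.
- In $R_k$, the piece $Q_i$ occurs in the earlier text $y_nxv_n$, by (1).
- In $R'_k$, the piece $D_iQ_i$ is immediately preceded by $y_{i+1}xv_{i+1}x$. By (1), that text ends with $D_i$, and $Q_i$ is a prefix of $D_i$. So the piece also occurs $|D_i|$ positions earlier.

Only the last item uses an overlap, and it concerns only s′.

It remains to cut the initial text

$$x_ny_n=(x_n\,ab\,Bb)\,(Bb)^{n-1}\,B\,(v_{n-1}B)\cdots(v_1B).$$

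Cut the first bracket into its 2n + 8 letters. Then take n − 1 pieces Bb, one piece B, and the n − 1 pieces $v_iB$, each of which is a prefix of $v_n$. This gives 4n + 7 pieces, each a letter or with a non-overlapping earlier occurrence.

In total there are $n(n+4)-2+(4n+7)=n^2+8n+5$ pieces. This number bounds both z(s) and z′(s′), so

$$m(s)\ge 2z(s)-16n-10,\qquad m(s')\ge 3z'(s')-25n-15 .$$

Theorems 1 and 2 give $z(s)>n^2$ and $z'(s')>n^2-n/3$. So both phrase counts are unbounded, and the error terms are $O(\sqrt{z})$ and $O(\sqrt{z'})$. This proves Theorem 3. ∎
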